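\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\ii}{\mathrm i}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[An integral formula for multilateral series on $C_n$]
{An integral formula for multilateral\\ hypergeometric series on the root
system $C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a multilateral very-well-poised series on $C_n$ with $2n+2p+2$
free parameters, weighted by a symplectic character, equals a $p$-fold
integral of Askey--Wilson type. This removes the integrality hypothesis from
Rosengren's reduction formula for Karlsson--Minton type series. The case of
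the trivial character proves the symplectic half-index identities conjectured
by Okazaki and Smith, and yields a non-terminating transformation between
series on $C_n$ and $C_p$.
\end{abstract}
\maketitle

\section{Introduction}

In the notation of Section 2, Bailey's ${}_6\psi_6$ sum reads
\begin{equation}\label{bailey}
\sum_{y=-\infty}^\infty\frac{1-z^2q^{2y}}{1-z^2}
\prod_{j=1}^4\frac{(a_jz)_y}{(qz/a_j)_y}\left(\frac qA\right)^y
=\frac{(q,qz^{\pm2})_\infty\prod_{j<k}(q/a_ja_k)_\infty}
{(q/A)_\infty\prod_{j}(qz^\pm/a_j)_\infty},
\end{equation}
where $A$ is the product of the $a_j$. Gustafson \cite{gu1} extended it to an
$n$-fold series on the root system $C_n$, with $2n+2$ parameters $a_j$. With
more parameters there is in general no product evaluation. However, Rosengren
\cite[Theorem 3.1]{r} found that one may add $p$ pairs
$(q^{m_j}c_j,\,q/c_j)$, where the $m_j$ are non-negative integers. The
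resulting series, said to be of Karlsson--Minton type, is an infinite product
times a finite sum on $C_p$. His proof is an induction on the $m_j$, and gives
no information about other values of these exponents.

Here we remove the condition on the $m_j$ altogether. Theorem \ref{t} expresses
the $C_n$ series with $2n+2p+2$ free parameters as a single $p$-fold integral.
It also allows the terms to be multiplied by any symplectic character
$\chi_\la$ with $\la_1\leq p$. The first case beyond \eqref{bailey} is
\begin{multline}\label{eight}
\sum_{y=-\infty}^\infty\frac{1-z^2q^{2y}}{1-z^2}
\prod_{j=1}^6\frac{(a_jz)_y}{(qz/a_j)_y}\left(\frac {q^2}A\right)^y\\
=\frac{(q,q,qz^{\pm2})_\infty\prod_{j<k}(q/a_ja_k)_\infty}
{2\,(q^2/A)_\infty\prod_{j}(qz^\pm/a_j)_\infty}
\oint_{|w|=1}\frac{(w^{\pm2},q^{1/2}z^\pm w^\pm)_\infty}
{\prod_{j}(q^{1/2}w^\pm/a_j)_\infty}\,\frac{dw}{2\pi\ii w},
\end{multline}
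valid for $|a_j|>|q|^{1/2}$ and $|q^2/A|<1$. For $z=a_1$ this is the
Nassrallah--Rahman integral \cite{nr}. An integral representation of the
bilateral series was given by Rahman \cite{rah}.

Work after \cite{r} has gone in three directions. Transformations between
\emph{terminating} sums of different dimension have been generalized by Masuda
\cite{ma} and, at the elliptic level, by Komori, Masuda and Noumi \cite{kmn}.
Rains \cite{ra1} proved a transformation between elliptic \emph{integrals} of
different dimension, subject to a balancing condition, and found basic
hypergeometric limits of it \cite[Section 5]{ra2}. The substitution
$a_j\mapsto q^{1/2}/a_j$ in \eqref{eight} is the counterpart of the one in his
formula. Finally, the multilateral series with free parameters was studied by
Aomoto and Ito \cite{ai} and by Ito \cite{i}, whose connection formula expands
it in series of the \emph{same} dimension.

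The closest earlier statement comes from physics. Okazaki and Smith
\cite[Section 2]{os} proposed a duality between boundary conditions for
symplectic gauge theories. It predicts the equality of two ``half-indices'',
which they tested by series expansion in low rank. Their prediction is exactly
the case $\la=0$ of Theorem \ref{t}, so that formula should be credited to
them. We know of no earlier proof for general $n$ and $p$, and of no earlier
statement for general $\la$.

The proof is given in Section 3. It starts from Gustafson's sum in $n+p$
variables and integrates out $p$ of them. We use the known fact that series
and integrals of this kind are determinants of one-variable ones
\cite{ai,ra1,rs}. The other ingredient is an explicit biorthogonality relation
for the entries of the determinant, which is similar in spirit to Tarasov's
bilinear identities in type $A$ \cite{ta}.

Section 4 contains three consequences. Corollary \ref{cos} is the conjecture of
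Okazaki and Smith. Corollary \ref{cser} is a transformation between
non-terminating series on $C_n$ and $C_p$. Corollary \ref{ckm} is a
Karlsson--Minton type reduction formula with additional free parameters; when
these are absent it is Rosengren's theorem.

\section{Preliminaries}

Fix $q$ with $0<|q|<1$, and a square root $q^{1/2}$. Let
$$(x)_\infty=\prod_{j=0}^\infty(1-xq^j),\qquad
(x)_k=\frac{(x)_\infty}{(xq^k)_\infty}\quad(k\in\mathbb Z),\qquad
\theta(x)=(x,q/x)_\infty.$$
Several arguments, or signs $\pm$, indicate a product. For instance,
$(xz^\pm w^\pm)_k$ has four factors and $(z^{\pm2})_k=(z^2)_k(z^{-2})_k$. We
need the elementary identities
\begin{equation}\label{rev}
(q^{1-k}/x)_k=(-x)^{-k}q^{-\binom k2}(x)_k,\qquad
\theta(qx)=-x^{-1}\theta(x).
\end{equation}
For a multi-index or partition $y$, the sum of its entries is denoted $|y|$,
and $zq^y$ is the vector with entries $z_kq^{y_k}$. The conjugate of a
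partition $\la$ is $\la'$.

Put $f_r(x)=x^{-r}-x^r$. For a vector $z$ of any length $n$, define
\begin{gather*}
W(z)=\prod_{1\leq j\leq k\leq n}(1-z_jz_k)\prod_{1\leq j<k\leq n}(z_j-z_k),\\
\Pi(z)=(q)_\infty^n\prod_{k=1}^n(qz_k^{\pm2})_\infty
\prod_{1\leq j<k\leq n}(qz_j^\pm z_k^\pm)_\infty.
\end{gather*}
By Weyl's denominator formula,
\begin{equation}\label{weyl}\begin{split}
\De(z):=\det_{1\leq j,k\leq n}\big(f_j(z_k)\big)
&=\frac{W(z)}{(z_1\dotsm z_n)^n}\\
&=\prod_{k}\frac{1-z_k^2}{z_k}\prod_{j<k}\frac{(1-z_kz_j)(1-z_k/z_j)}{z_k},
\end{split}\end{equation}
and hence
\begin{equation}\label{om}
\Om(z):=\De(z)\Pi(z)=(q)_\infty^n\prod_{k}\frac{\theta(z_k^2)}{z_k}
\prod_{j<k}\frac{\theta(z_kz_j)\,\theta(z_k/z_j)}{z_k}.
\end{equation}
If $\la$ is a partition with at most $n$ parts, the symplectic character is the
Laurent polynomial
$$\chi_\la(z)=\frac1{\De(z)}
\det_{1\leq j,k\leq n}\big(f_{\la_{n+1-j}+j}(z_k)\big).$$

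From now on $n$ and $p$ are non-negative integers and $N=n+p$. Given non-zero
parameters $a=(a_1,\dots,a_{2N+2})$, we write
$$b_j=q^{1/2}/a_j,\qquad A=a_1\dotsm a_{2N+2},\qquad
B=b_1\dotsm b_{2N+2}=q^{N+1}/A,$$
$$E(x)=\prod_{j=1}^{2N+2}(qx^\pm/a_j)_\infty
=\prod_{j=1}^{2N+2}(q^{1/2}b_jx^\pm)_\infty,\qquad
D(x)=\prod_{j=1}^{2N+2}(b_jx^\pm)_\infty.$$
For $z\in(\mathbb C^\times)^n$, the series to be studied is
\begin{equation}\label{s}
S_\la(a,z)=\sum_{y\in\mathbb Z^n}\chi_\la(zq^y)\,\frac{W(zq^y)}{W(z)}
\prod_{\substack{1\leq k\leq n\\1\leq j\leq 2N+2}}
\frac{(a_jz_k)_{y_k}}{(qz_k/a_j)_{y_k}}\left(\frac{q^{p+1}}A\right)^{|y|}.
\end{equation}
Its terms are finite if $W(z)\neq0$ and $E(z_k)\neq 0$ for all $k$, which we
assume. Let
$$U(a,z)=\frac{\Pi(z)}{E(z_1)\dotsm E(z_n)}
\prod_{1\leq j<k\leq 2N+2}(q/a_ja_k)_\infty.$$
The only hypergeometric identity that we take from the literature is
Gustafson's sum \cite{gu1}, in the form quoted in \cite{r}:
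\begin{equation}\label{gi}
S_0(a,z)=\frac{U(a,z)}{(q/A)_\infty}\qquad\text{if } p=0\text{ and }|q/A|<1.
\end{equation}

It remains to describe the integrals. For $w$ of any length $p$, let
$$\Psi(w)=(q)_\infty^p\prod_{i=1}^p(w_i^{\pm2})_\infty
\prod_{1\leq i<j\leq p}(w_i^\pm w_j^\pm)_\infty
\prod_{\substack{1\leq i\leq p\\1\leq k\leq n}}
(q^{1/2}z_k^\pm w_i^\pm)_\infty,$$
$$\Phi(w)=\frac{\Psi(w)}{D(w_1)\dotsm D(w_p)}.$$
Since \eqref{weyl} gives
$\De(w)^2=(-1)^p\prod_i(w_i^{\pm2})_1\prod_{i<j}(w_i^\pm w_j^\pm)_1$, we have
\begin{equation}\label{psi}
\Psi(w)=(-1)^p\De(w)\,\Om(w)\prod_{i,k}(q^{1/2}z_k^\pm w_i^\pm)_\infty.
\end{equation}

We say that a cycle $\cC$ in $\mathbb C^\times$ \emph{separates} a set of
points if it has winding number $1$ about the origin and about these points,
and winding number $0$ about their reciprocals. Unless otherwise stated, $\cC$
separates the points $b_jq^k$, $k\geq0$. Such a cycle exists if
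\begin{equation}\label{sep}
a_ja_k\notin\{q,q^2,q^3,\dots\},\qquad 1\leq j\leq k\leq 2N+2,
\end{equation}
and the unit circle will do if all $|b_j|<1$. We abbreviate
$$\int_\cC F(w)\,[dw]=\frac1{2^p\,p!}\oint_\cC\dotsi\oint_\cC F(w)
\prod_{i=1}^p\frac{dw_i}{2\pi\ii w_i}.$$
As $\Psi$ is holomorphic on $(\mathbb C^\times)^p$, the integral of $\Phi$
against a Laurent polynomial is independent of the choice of $\cC$, and is
holomorphic in $a$ on the set \eqref{sep}.

\section{An integral formula}

Let $e_k$ be the $k$th elementary symmetric polynomial in
$b_1,\dots,b_{2N+2}$, with $e_k=0$ unless $0\leq k\leq 2N+2$. To a partition
$\la$ with at most $n$ parts and $\la_1\leq p$ we attach the Laurent polynomial
in $w_1,\dots,w_p$
\begin{equation}\label{tl}
T_\la(w)=q^{-|\la|/2}\sum_{\mu\subseteq\la'}(-1)^{|\mu|}
\det_{1\leq i,j\leq\la_1}\big(e_{d_{ij}}-q^{\la'_j-n-j}e_{2N+2-d_{ij}}\big)\,
\chi_\mu(w),
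\end{equation}
where $d_{ij}=\la'_j-\mu_i+i-j$. In particular, $T_0=1$ and
$$q^{1/2}\,T_{(1)}(w)=e_1-q^{-n}e_{2N+1}-(1-q^{-n}B)\sum_{i=1}^p(w_i+w_i^{-1}).$$

\begin{theorem}\label{t}
Let $\la$ be a partition with at most $n$ parts and $\la_1\leq p$. Suppose that
$a_1,\dots,a_{2n+2p+2}$ satisfy \eqref{sep} and $|q^{p+1-\la_1}/A|<1$. Then the
series \eqref{s} converges absolutely, and
\begin{equation}\label{te}
S_\la(a,z)=\frac{U(a,z)}{(q^{p+1-\la_1}/A)_\infty}
\int_\cC T_\la(w)\,\Phi(w)\,[dw].
\end{equation}
\end{theorem}

Condition \eqref{sep} is needed only to define the contour. The left-hand side
remains holomorphic where it fails, so the excluded parameters are covered by
taking limits. The Karlsson--Minton case is of this kind, and the limit is
computed in Section 4.

\begin{proof}
We begin by writing the series as a determinant. For $1\leq r\leq N$, let
$$H_r(x)=\sum_{y=-\infty}^\infty h_y(x)f_r(xq^y),\qquad
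h_y(x)=q^{(N+1)y^2}x^{(2N+2)y}E(xq^y).$$
By \eqref{rev},
\begin{equation}\label{h}
h_y(x)=B^y\prod_{j=1}^{2N+2}(a_jx)_y\,(q^{y+1}x/a_j,\,q/a_jx)_\infty
=E(x)B^y\prod_{j=1}^{2N+2}\frac{(a_jx)_y}{(qx/a_j)_y}.
\end{equation}
Thus $h_y(x)=O(|B|^y)$ as $y\to+\infty$, locally uniformly in $x$ and $a$.
Since $h_{-y}(x)=h_y(1/x)$, the series $H_r$ converges absolutely when
$|q^{-r}B|<1$, and is then holomorphic in $a$ and $x\in\mathbb C^\times$.

Put $r_j=\la_{n+1-j}+j$. We have
$$\det_{1\leq j,k\leq n}\big(f_{r_j}(z_kq^{y_k})\big)
=\chi_\la(zq^y)\,\De(z)\,q^{-n|y|}\,\frac{W(zq^y)}{W(z)}$$
and $q^{-n}B=q^{p+1}/A$, so multilinearity and \eqref{h} give
\begin{equation}\label{det}
\det_{1\leq j,k\leq n}\big(H_{r_j}(z_k)\big)
=\De(z)\,E(z_1)\dotsm E(z_n)\,S_\la(a,z).
\end{equation}
The largest index is $r_n=n+\la_1$, which proves the assertion on convergence.

For fixed $z$, both sides of \eqref{te} are holomorphic in $a$ on the
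complement of a proper analytic subset of the connected set
$|A|>|q|^{p+1-\la_1}$. This complement is connected. We may therefore assume
that $|a_j|>1$ for all $j$. Then $|b_j|<|q|^{1/2}$ and $|q^{-N}B|=|q/A|<1$, so
$H_1,\dots,H_N$ are all defined, and we take $\cC$ to be the unit circle.

The functions $H_r$ depend on $n$ and $p$ only through $N$. Using \eqref{det}
with $(n,p)$ replaced by $(N,0)$, we can write \eqref{gi} as
\begin{equation}\label{gd}
\det_{1\leq r,k\leq N}\big(H_r(x_k)\big)=\kappa\,\Om(x_1,\dots,x_N),\qquad
\kappa=\frac{\prod_{j<k}(q/a_ja_k)_\infty}{(q/A)_\infty}.
\end{equation}
By continuity, this holds for all $x\in(\mathbb C^\times)^N$. We will take
$x=(z,q^{1/2}w)$ and extract the minor \eqref{det} by integrating over $w$.

To this end, define functions of one variable $u$ by
$$K_r(u)=\frac{u^{N+1}H_r(q^{1/2}u)}{D(u)},\qquad
\varphi_s(u)=\sum_{l=1}^NM_{ls}f_l(u),$$
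where
$$M_{ls}=(-1)^{N+1-l-s}q^{s/2}\big(e_{N+1-l-s}-q^{-s}e_{N+1+l+s}\big).$$
Note that $M_{ls}=0$ if $l+s>N+1$. We claim that
\begin{equation}\label{bi}
\frac12\oint_{|u|=1}K_r(u)\,\varphi_s(u)\,\frac{du}{2\pi\ii u}=\delta_{rs},
\qquad 1\leq r,s\leq N.
\end{equation}

The term of index $y$ in $K_r(u)$ is
$$q^{(N+1)y(y+1)}u^{(N+1)(2y+1)}\,
\frac{E(q^{y+1/2}u)}{D(u)}\,f_r(q^{y+1/2}u).$$
It changes sign under $(y,u)\mapsto(-1-y,1/u)$. Hence
$$K_r(u)=G_r(u)-G_r(1/u),$$
where $G_r$ is the sum of the terms with $y\geq0$. By \eqref{h}, the infinite
products in these terms cancel, leaving
\begin{equation}\label{g}
G_r(u)=u^{N+1}\sum_{y=0}^\infty B^y\prod_{j=1}^{2N+2}
\frac{(qu/b_j)_y}{(b_ju)_{y+1}}\,f_r(q^{y+1/2}u).
\end{equation}
Since $r\leq N$ and $|q^{-r}B|<1$, this function is holomorphic for
$|u|<|q|^{-1/2}$ and vanishes at $u=0$. If $G_r(u)=\sum_{l\geq1}g_{rl}u^l$,
it follows that
\begin{equation}\label{four}
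\frac12\oint_{|u|=1}K_r(u)\,f_l(u)\,\frac{du}{2\pi\ii u}=g_{rl},\qquad l\geq1.
\end{equation}
Next, split off the term $y=0$ in \eqref{g} and replace $y$ by $y+1$ in the
others. This gives the difference equation
$$\prod_{j=1}^{2N+2}(1-b_ju)\,\frac{G_r(u)}{u^{N+1}}
-\prod_{j=1}^{2N+2}(b_j-qu)\,\frac{G_r(qu)}{(qu)^{N+1}}=f_r(q^{1/2}u).$$
With $u=q^{-1/2}x$, it becomes
$$\sum_{l\geq1}g_{rl}\sum_{k=0}^{2N+2}(-1)^ke_k
\Big((q^{-1/2}x)^{k+l-N-1}-(q^{1/2}x)^{N+1+l-k}\Big)=x^{-r}-x^r.$$
Comparing coefficients of $x^{-s}$, we find that
$\sum_lg_{rl}M_{ls}=\delta_{rs}$. Together with \eqref{four}, this proves
\eqref{bi}.

Now let $x=(z_1,\dots,z_n,q^{1/2}w_1,\dots,q^{1/2}w_p)$ in \eqref{gd}. By
\eqref{om} and \eqref{rev},
\begin{align*}
\Om(z,q^{1/2}w)&=\Om(z)\,\Om(q^{1/2}w)
\prod_{i,k}\frac{(q^{1/2}z_k^\pm w_i^\pm)_\infty}{q^{1/2}w_i},\\
\Om(q^{1/2}w)&=(-q^{-1/2})^{\binom{p+1}2}(w_1\dotsm w_p)^{-p-1}\,\Om(w).
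\end{align*}
Multiply column $n+i$ of the determinant by $w_i^{N+1}/D(w_i)$, and denote the
result by
$$F(w)=\det\big(H_r(z_1),\dots,H_r(z_n),K_r(w_1),\dots,K_r(w_p)
\big)_{1\leq r\leq N}.$$
With $\sigma=np+\binom{p+1}2$, it follows from \eqref{psi} that
\begin{equation}\label{f}
F(w)\,\De(w)=(-1)^{\binom p2}q^{-\sigma/2}\,\kappa\,\Om(z)\,\Phi(w).
\end{equation}

The complement of $\{r_1,\dots,r_n\}$ in $\{1,\dots,N\}$ consists of the
increasing sequence $s_j=n+j-\la'_j$, $1\leq j\leq p$; see
\cite[Chapter I, (1.7)]{mac}. The permutation $(r_1,\dots,r_n,s_1,\dots,s_p)$
has $\sum_j(r_j-j)=|\la|$ inversions. Since $F$ is antisymmetric, all $p!$
terms of $\det(\varphi_{s_j}(w_i))$ have the same integral against $F$. By
\eqref{bi}, integration against $\frac12\varphi_{s_i}(w_i)$ replaces column
$n+i$ of $F$ by the $s_i$th unit vector. Therefore
\begin{equation}\label{minor}
\int_\cC F(w)\det_{1\leq i,j\leq p}\big(\varphi_{s_j}(w_i)\big)\,[dw]
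=(-1)^{|\la|}\det_{1\leq j,k\leq n}\big(H_{r_j}(z_k)\big).
\end{equation}

It remains to identify the determinant in the integrand. We apply the
Cauchy--Binet formula and list each $p$-subset of $\{1,\dots,N\}$ in decreasing
order as $l_i=\mu_i+p+1-i$, with $\mu$ a partition. Then
\begin{gather*}
\det\big(f_{l_j}(w_i)\big)=(-1)^{\binom p2}\De(w)\,\chi_\mu(w),\qquad
N+1-l_i-s_j=d_{ij},\\
\sum_jd_{jj}=|\la|-|\mu|,\qquad \sum_js_j=\sigma-|\la|.
\end{gather*}
Consequently,
\begin{multline*}
\det\big(\varphi_{s_j}(w_i)\big)
=(-1)^{\binom p2+|\la|}q^{(\sigma-|\la|)/2}\De(w)\\
\times\sum_\mu(-1)^{|\mu|}
\det_{1\leq i,j\leq p}\big(e_{d_{ij}}-q^{-s_j}e_{2N+2-d_{ij}}\big)\,\chi_\mu(w).
\end{multline*}
An entry of the last determinant vanishes if $d_{ij}<0$. If $\mu_k>\la'_k$ for
some $k$, this happens whenever $i\leq k\leq j$, and the determinant is zero.
So we may assume that $\mu\subseteq\la'$. For $j>\la_1$ we then have
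$\la_j'=\mu_j=0$. Thus column $j$ vanishes above the diagonal, and its diagonal
entry is $1-q^{-n-j}B=1-q^{p+1-j}/A$. The determinant is therefore
$(q/A)_{p-\la_1}$ times the one in \eqref{tl}, and
\begin{equation}\label{cb}
\det\big(\varphi_{s_j}(w_i)\big)
=(-1)^{\binom p2+|\la|}q^{\sigma/2}\,(q/A)_{p-\la_1}\,\De(w)\,T_\la(w).
\end{equation}

Inserting \eqref{det}, \eqref{f} and \eqref{cb} into \eqref{minor}, we obtain
$$\De(z)\,E(z_1)\dotsm E(z_n)\,S_\la(a,z)
=\kappa\,(q/A)_{p-\la_1}\,\Om(z)\int_\cC T_\la(w)\,\Phi(w)\,[dw].$$
Since $\Om=\De\Pi$, this is \eqref{te}.
\end{proof}

\section{Corollaries}

We now take $\la=0$. By \eqref{om} and \eqref{rev},
\begin{equation}\label{qp}
\Om(zq^y)=\Om(z)\prod_{k=1}^n\big(q^{y_k^2}z_k^{2y_k}\big)^{-n-1}.
\end{equation}
Writing $1/\Pi(zq^y)=\De(zq^y)/\Om(zq^y)$, we see that the series in the next
corollary is $\det(H_j(z_k))/\Om(z)$, which is evaluated by \eqref{det} and
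Theorem \ref{t}. For $y\geq0$, the factor $B^y\prod_j(a_jx)_y$ in \eqref{h}
equals $\prod_j\prod_{i=0}^{y-1}(b_j-q^{i+1/2}x)$. The convergence is therefore
locally uniform in $b$ also near points where some $b_j$ vanish, and the
identity extends to such points by continuity.

\begin{corollary}\label{cos}
Let $b_1,\dots,b_{2n+2p+2}$ be complex numbers, possibly zero, with $|b_j|<1$
and $|q^{-n}B|<1$. If $\Om(z)\neq0$ and $\mathbb T$ is the unit circle, then
\begin{multline*}
\sum_{y\in\mathbb Z^n}\frac1{\Pi(zq^y)}\prod_{k=1}^n
\Bigg(q^{py_k^2}z_k^{2py_k}\prod_{j=1}^{2n+2p+2}
(q^{1/2+y_k}b_jz_k,\,q^{1/2-y_k}b_j/z_k)_\infty\Bigg)\\
=\frac{\prod_{j<k}(b_jb_k)_\infty}{(q^{-n}B)_\infty}
\int_{\mathbb T}\Phi(w)\,[dw].
\end{multline*}
\end{corollary}

This is the identity conjectured in \cite[Section 2.2.2]{os}, with $N_c=n$ and
$N_f=n+p+1$. The left-hand side is their Dirichlet half-index and the
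right-hand side is the Neumann half-index of the dual theory. Their second
identity, with the boundary conditions exchanged, is the same formula with $n$
and $p$ interchanged. Letting some $b_j$ vanish gives the limit cases of
\cite[Section 2.5]{os}.

For $n=0$ the series is $1$, and we recover Gustafson's multivariable
Askey--Wilson integral \cite{gu2}, which was not used in the proof. If instead
$z_k=a_k$ for $1\leq k\leq n$, the series is supported on $y_k\geq0$ and the
factors $(b_kw_i^\pm)_\infty$, $k\leq n$, cancel from $\Phi$. This gives a
Nassrallah--Rahman type formula in which the dimensions of the sum and of the
integral are independent.

The other two corollaries come from taking residues. We call $b$
\emph{generic} if none of the numbers $b_jb_k$ $(j\leq k)$ and $b_j/b_k$
$(j<k)$ is an integer power of $q$. The zeros of $D$ are then simple. We need
three facts about $\Phi$.

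First, $\Psi(w)$ vanishes if $w_i/w_j\in q^{\mathbb Z}$ for some $i\neq j$.
So a multiple residue of $\Phi$ is zero if two of the variables lie in the same
progression $b_kq^{\mathbb Z}$.

Second, by \eqref{psi}, \eqref{qp} and \eqref{rev}, the function
$\Psi(w)/\De(w)$ is holomorphic, and is multiplied by $(qw_i^2)^{-N-1}$ when
$w_i$ is replaced by $qw_i$. Since
$$\frac{D(qu)}{D(u)}=\frac B{(qu)^{2N+2}}\prod_j\frac{1-qu/b_j}{1-b_ju},$$
it follows that
\begin{equation}\label{shift}
\frac{\Phi(wq^x)}{\Phi(w)}=\frac{W(wq^x)}{W(w)}
\prod_{\substack{1\leq i\leq p\\1\leq j\leq 2N+2}}
\frac{(b_jw_i)_{x_i}}{(qw_i/b_j)_{x_i}}\,(q^{-p}A)^{|x|}.
\end{equation}

Third, let $J\subseteq\{1,\dots,2N+2\}$ have at most $p$ elements, and put
$b_J=(b_j)_{j\in J}$. Split the $p$ variables as $(v,w)$, where
$v=(v_j)_{j\in J}$. The function $(q)_\infty/\big(u\,(b_j/u)_\infty\big)$ has
residue $1$ at $u=b_j$. Cancelling common factors, we get
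\begin{equation}\label{res}
U(a,z)\Res_{v=b_J}\frac{\Phi(v,w)}{\prod_jv_j}
=U_J(a,z)\,\Psi(w)\prod_i
\frac{\prod_{j\in J}(w_i^\pm/b_j)_\infty}{\prod_{j\notin J}(b_jw_i^\pm)_\infty},
\end{equation}
where
\begin{multline*}
U_J(a,z)=\Pi(z)\prod_{k=1}^n
\frac{\prod_{j\in J}(a_jz_k^\pm)_\infty}{\prod_{j\notin J}(qz_k^\pm/a_j)_\infty}\\
\times\frac{\prod_{i,j\in J,\,i\leq j}(a_ia_j/q)_\infty
\prod_{i,j\notin J,\,i<j}(q/a_ia_j)_\infty}
{\prod_{i\in J,\,j\notin J}(a_i/a_j)_\infty}.
\end{multline*}

If $b$ is generic and $|q^{-p}A|<1$, we can shrink the contour in \eqref{te} to
the origin. Let $\gamma_0$ be a circle centred at $0$ that avoids all points
$b_j^{\pm1}q^k$, $k\in\mathbb Z$, and let $\gamma_j$ be a small circle around
$b_j$. For large $M$, we may take $\cC$ to be the sum of $q^M\gamma_0$ and
those circles $q^x\gamma_j$, $x\geq0$, that lie outside it. For all $w_i$ in the
compact set $\gamma_0\cup\dots\cup\gamma_{2N+2}$, the quotient $\Phi(w)/W(w)$
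is bounded. Hence \eqref{shift} gives
$$\Phi(wq^x)=O\big(|q^{-p}A|^{|x|}\big),\qquad x\in\mathbb Z_{\geq0}^p,$$
uniformly for such $w$. The terms with some variable on $q^M\gamma_0$ thus
contribute $O(|q^{-p}A|^M)$ in total. Letting $M\to\infty$ leaves an absolutely
convergent sum of residues, in which each $p$-subset $J$ occurs $p!$ times.
These residues are given by \eqref{shift} and \eqref{res}.

\begin{corollary}\label{cser}
If $b$ is generic and $|q|^{p+1}<|A|<|q|^p$, then
\begin{multline*}
\sum_{y\in\mathbb Z^n}\frac{W(zq^y)}{W(z)}
\prod_{\substack{1\leq k\leq n\\1\leq j\leq 2n+2p+2}}
\frac{(a_jz_k)_{y_k}}{(qz_k/a_j)_{y_k}}\left(\frac{q^{p+1}}A\right)^{|y|}
=\frac{2^{-p}}{(q^{p+1}/A)_\infty}\sum_{J}U_J(a,z)\\
\times\sum_{x\in\mathbb Z_{\geq0}^J}\frac{W(b_Jq^x)}{W(b_J)}
\prod_{\substack{i\in J\\1\leq j\leq 2n+2p+2}}
\frac{(b_ib_j)_{x_i}}{(qb_i/b_j)_{x_i}}\left(\frac{q^{n+1}}B\right)^{|x|},
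\end{multline*}
where $J$ runs over the $p$-subsets of $\{1,\dots,2n+2p+2\}$.
\end{corollary}

The inner sum is $S_0(b,b_J)$, with the roles of $n$ and $p$ interchanged. In
particular, a $C_n$ series with $2n+4$ parameters is a linear combination of
$2n+4$ one-variable series, however large $n$ may be.

Finally we return to the Karlsson--Minton case, which arises when the contour
is pinched; compare \cite[Lemma 3.5]{ra1}. Let $m_1,\dots,m_r$ be non-negative
integers, let $c_1,\dots,c_r$ be further parameters, and put
$\beta_j=q^{-1/2}c_j$. Suppose that $(b,\beta)$ is generic, that
$c_jz_k^{\pm1}\notin q^{\mathbb Z}$ and that $|q^{p+1-|m|}/A|<1$. For $t\neq1$
close to $1$, we apply Theorem \ref{t} with $p+r$ in place of $p$ and with the
parameters
$$\tilde a=(a,\ q/c_1,\dots,q/c_r,\ q^{m_1}c_1/t,\dots,q^{m_r}c_r/t).$$
Their product is $q^{|m|+r}t^{-r}A$, and
$$\tilde b=(b,\ \beta_1,\dots,\beta_r,\
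tq^{-m_1}/\beta_1,\dots,tq^{-m_r}/\beta_r).$$

Choose a cycle $\cC'$ that separates the points
$$b_jq^k,\quad tq^{k-m_j}/\beta_j,\quad \beta_jq^{m_j+1+k}\quad(k\geq0),
\qquad q^{-x}/\beta_j\quad(0\leq x\leq m_j).$$
At $t=1$ no product of two of these points equals $1$, so $\cC'$ can be taken
independent of $t$. It differs from a contour $\cC$ for $\tilde a$ in that
$\beta_jq^x$ and $q^{-x}/\beta_j$ have changed sides for $0\leq x\leq m_j$.
Regard the integrand as a function $g(u)$ of one of its variables. Since
$g(u)=g(1/u)$, the residues of $g(u)/u$ at reciprocal points are opposite, so
$$\frac12\oint_\cC g(u)\frac{du}{2\pi\ii u}
=\frac12\oint_{\cC'}g(u)\frac{du}{2\pi\ii u}
+\sum_{j=1}^r\sum_{x=0}^{m_j}\Res_{u=\beta_jq^x}\frac{g(u)}u.$$

Apply this in each of the $p+r$ variables. A term in which some index $j$ is
used twice is zero. Each index that is used once produces at most a simple pole
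at $t=1$. On the other hand, $U(\tilde a,z)$ contains the factor
$\prod_j(tq^{-m_j})_\infty$, which vanishes to order $r$. Only the terms that
use every index exactly once therefore survive as $t\to1$. There are
$(p+r)!/p!$ ways to assign the variables, which restores the normalization of
$[dw]$ for the $p$ remaining ones. We conclude that
\begin{equation}\label{lim}
\lim_{t\to1}S_0(\tilde a,z)=\frac1{(q^{p+1-|m|}/A)_\infty}
\sum_{x_1,\dots,x_r=0}^{m_1,\dots,m_r}\int_{\cC'}R_x(w)\,[dw],
\end{equation}
where, with $\tilde\Phi$ denoting the integrand for $\tilde a$,
$$R_x(w)=\lim_{t\to1}U(\tilde a,z)\Res_{v=\beta q^x}
\frac{\tilde\Phi(v,w)}{v_1\dotsm v_r}.$$

By \eqref{shift}, applied to $\tilde\Phi$,
\begin{equation}\label{rx}
R_x(w)=R_0(w)\,Q_x\prod_{i,j}
\frac{(q^{x_j}\beta_jw_i^\pm)_1}{(\beta_jw_i^\pm)_1},
\end{equation}
where
\begin{multline*}
Q_x=\frac{W(q^{-1/2}cq^x)}{W(q^{-1/2}c)}
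\prod_{\substack{1\leq j\leq r\\1\leq k\leq 2N+2}}
\frac{(c_j/a_k)_{x_j}}{(c_ja_k)_{x_j}}\\
\times\prod_{j,k=1}^r\frac{(q^{-1}c_jc_k,\,q^{-m_k}c_j/c_k)_{x_j}}
{(qc_j/c_k,\,q^{m_k}c_jc_k)_{x_j}}\,\big(q^{|m|-p}A\big)^{|x|}.
\end{multline*}
To find $R_0$ we use \eqref{res}, with $J$ the positions of the parameters
$q/c_j$. At $t=1$ all infinite products that contain some $c_j$ combine into
finite ones:
\begin{multline*}
R_0(w)=U(a,z)\,\Phi(w)\,
\frac{\prod_{j,k}(q^{1-m_j}/c_ja_k)_{m_j}}
{\prod_{j,k}(q^{1-m_j}z_k^\pm/c_j)_{m_j}
\prod_{i,j}(q^{1/2-m_j}w_i^\pm/c_j)_{m_j}}\\
\times\frac{\prod_{j<k}(q^{1-m_j-m_k}/c_jc_k)_{m_j+m_k}}
{\prod_{j,k}(q^{1-m_j}/c_jc_k)_{m_j}}.
\end{multline*}
Reverse each finite product by \eqref{rev}. The first fraction produces the
monomial $A^{-|m|}q^{p|m|}\prod_jc_j^{-2m_j}q^{-m_j(m_j-1)}$, and the second
produces
$(-1)^{|m|}q^{-\binom{|m|}2}\prod_jc_j^{2m_j}q^{m_j(m_j-1)}$. Their product is
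$$(-q^{-p}A)^{-|m|}q^{-\binom{|m|}2}
=\frac{(q^{p+1-|m|}/A)_{|m|}}{(q^{-p}A)_{|m|}}.$$
Thus
\begin{equation}\label{r0}
\frac{R_0(w)}{(q^{p+1-|m|}/A)_\infty}=\frac{U(a,z)\,V}{(q^{p+1}/A)_\infty}\,
\frac{\Phi(w)}{\prod_{i,j}(q\beta_jw_i^\pm)_{m_j}},
\end{equation}
where
$$V=\frac1{(q^{-p}A)_{|m|}}\prod_{j=1}^r
\frac{\prod_{k=1}^{2N+2}(c_ja_k)_{m_j}}{\prod_{k=1}^n(c_jz_k^\pm)_{m_j}}\cdot
\frac{\prod_{1\leq j<k\leq r}(c_jc_k)_{m_j+m_k}}{\prod_{j,k=1}^r(c_jc_k)_{m_j}}.$$
Substituting \eqref{rx} and \eqref{r0} into \eqref{lim} gives our last result.

\begin{corollary}\label{ckm}
Let $m_1,\dots,m_r$ be non-negative integers. Suppose that $(b,q^{-1/2}c)$ is
generic, $c_jz_k^{\pm1}\notin q^{\mathbb Z}$ and $|q^{p+1-|m|}/A|<1$. Then
\begin{multline*}
\sum_{y\in\mathbb Z^n}\frac{W(zq^y)}{W(z)}
\prod_{\substack{1\leq k\leq n\\1\leq j\leq r}}
\frac{(q^{m_j}c_jz_k,\,qz_k/c_j)_{y_k}}{(c_jz_k,\,q^{1-m_j}z_k/c_j)_{y_k}}
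\prod_{\substack{1\leq k\leq n\\1\leq j\leq 2N+2}}
\frac{(a_jz_k)_{y_k}}{(qz_k/a_j)_{y_k}}\left(\frac{q^{p+1-|m|}}A\right)^{|y|}\\
=\frac{U(a,z)\,V}{(q^{p+1}/A)_\infty}
\sum_{x_1,\dots,x_r=0}^{m_1,\dots,m_r}Q_x\int_{\cC'}\Phi(w)
\prod_{\substack{1\leq i\leq p\\1\leq j\leq r}}
\frac{(q^{x_j-1/2}c_jw_i^\pm)_1}{(q^{-1/2}c_jw_i^\pm)_{m_j+1}}\,[dw],
\end{multline*}
where $\cC'$ is any cycle that separates the points $b_jq^k$ $(k\geq0)$ and
$q^{1/2-x}/c_j$ $(0\leq x\leq m_j)$.
\end{corollary}

The dimension of the integral depends only on the number of free parameters
$a_j$ in excess of $2n+2$, and not on the number of Karlsson--Minton pairs. For
$p=0$ the integral equals $1$, and Corollary \ref{ckm} is precisely the
reduction formula \cite[Theorem 3.1]{r}, the genericity assumptions being
removed by continuity.

\begin{thebibliography}{KMN}

\bibitem[AI]{ai} K.\ Aomoto and M.\ Ito,
{\it $BC_n$-type Jackson integral generalized from Gustafson's $C_n$-type sum},
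J.\ Difference Equ.\ Appl.\ 14 (2008), 1059--1097.

\bibitem[Gu1]{gu1} R.\ A.\ Gustafson,
{\it The Macdonald identities for affine root systems of classical type and
hypergeometric series very-well-poised on semisimple Lie algebras},
Ramanujan International Symposium on Analysis (Pune, 1987), 185--224,
Macmillan of India, New Delhi, 1989.

\bibitem[Gu2]{gu2} R.\ A.\ Gustafson,
{\it Some $q$-beta and Mellin--Barnes integrals on compact Lie groups and Lie
algebras}, Trans.\ Amer.\ Math.\ Soc.\ 341 (1994), 69--119.

\bibitem[I]{i} M.\ Ito,
{\it A multiple generalization of Slater's transformation formula for a
very-well-poised-balanced ${}_{2r}\psi_{2r}$ series},
Q.\ J.\ Math.\ 59 (2008), 221--235.

\bibitem[KMN]{kmn} Y.\ Komori, Y.\ Masuda and M.\ Noumi,
{\it Duality transformation formulas for multiple elliptic hypergeometric
series of type $BC$}, Constr.\ Approx.\ 44 (2016), 483--516.

\bibitem[M]{mac} I.\ G.\ Macdonald, Symmetric Functions and Hall Polynomials,
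2nd ed., Oxford University Press, Oxford, 1995.

\bibitem[Ma]{ma} Y.\ Masuda,
{\it Kernel identities for van Diejen's $q$-difference operators and
transformation formulas for multiple basic hypergeometric series},
Ramanujan J.\ 32 (2013), 281--314.

\bibitem[NR]{nr} B.\ Nassrallah and M.\ Rahman,
{\it Projection formulas, a reproducing kernel and a generating function for
$q$-Wilson polynomials}, SIAM J.\ Math.\ Anal.\ 16 (1985), 186--197.

\bibitem[OS]{os} T.\ Okazaki and D.\ J.\ Smith,
{\it Seiberg-like dualities for orthogonal and symplectic 3d $\mathcal N=2$
gauge theories with boundaries}, J.\ High Energy Phys.\ 07 (2021), 231;
arXiv:2105.07450.

\bibitem[Rah]{rah} M.\ Rahman,
{\it An integral representation of the very-well-poised ${}_8\psi_8$ series},
Symmetries and Integrability of Difference Equations (Est\'erel, 1994),
281--287, CRM Proc.\ Lecture Notes 9, Amer.\ Math.\ Soc., Providence, RI, 1996.

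\bibitem[Ra1]{ra1} E.\ M.\ Rains,
{\it Transformations of elliptic hypergeometric integrals},
Ann.\ of Math.\ 171 (2010), 169--243.

\bibitem[Ra2]{ra2} E.\ M.\ Rains,
{\it Limits of elliptic hypergeometric integrals},
Ramanujan J.\ 18 (2009), 257--306.

\bibitem[RS]{rs} E.\ M.\ Rains and V.\ P.\ Spiridonov,
{\it Determinants of elliptic hypergeometric integrals},
Funct.\ Anal.\ Appl.\ 43 (2009), 297--311.

\bibitem[Ro]{r} H.\ Rosengren,
{\it Karlsson--Minton type hypergeometric functions on the root system $C_n$},
J.\ Math.\ Anal.\ Appl.\ 281 (2003), 332--345; arXiv:math/0205108.

\bibitem[T]{ta} V.\ Tarasov,
{\it Bilinear identity for $q$-hypergeometric integrals},
Osaka J.\ Math.\ 36 (1999), 409--436.

\end{thebibliography}
\end{document}
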